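# Long Lived Particles from Recombined $B_c$ Mesons in Untriggered Lead Collisions at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lead collisions at the LHC can give access to heavy neutrino parameters that no experiment has probed so far. Earlier projections relied on a soft muon trigger and favored lighter ions. We use three other features: i) quark recombination makes $B_c$ mesons about five times more abundant, ii) every hadronic collision can be recorded, and iii) without pileup each displaced vertex has a unique time of flight. We derive the velocity distribution of the new particles in closed form, a lower bound on the number of displaced decays, and a kinematic veto against nuclear interactions. For muon mixing and masses of 3.5–5 GeV, $B_c$ decays yield 12 to 110 times more heavy neutrinos than $B^\pm\to\mu^\pm N$. For tau mixing, with the detector and background assumptions of the earlier projections, 35 nb$^{-1}$ reach $U_\tau^2\simeq1.4\cdot10^{-6}$ near 4 GeV. This is a factor 15 below the best existing limit.

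## I. Introduction

Neutrino oscillations, dark matter and the baryon asymmetry of the universe point to particles beyond the Standard Model (SM), but none has been found at the Large Hadron Collider (LHC). One possible reason is that these particles are light and feebly coupled. They would then be long-lived particles (LLPs) with soft decay products, and most events that contain them would be discarded by the triggers.

Drewes, Giammanco, Hajer and Lucente proposed to recover such events in heavy ion runs, where trigger thresholds can be lowered [1]. Their example was a heavy neutrino $N$ that mixes with $\nu_\mu$ and is produced in $B$ decays. They found that ArAr collisions, but not PbPb collisions, could outperform $pp$ collisions per unit of running time. This remains the reference projection for heavy neutrinos in ion collisions [2]. A later study of displaced decays concerns axion-like particles in ultraperipheral collisions [3].

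The situation has since changed in two ways. First, a model of the injectors indicates that lighter ions raise the nucleon-nucleon luminosity by at most a factor of about 4 [4], compared to up to 37 in the argon benchmarks of reference [1]. Second, $pp$ searches now probe muon mixings $U_\mu^2\sim10^{-6}$–$10^{-5}$ at a few GeV [5]. Tau mixing offers no prompt muon and is much less constrained. Above 1.9 GeV the leading bound is still that of DELPHI [6, 7], whose most stringent value is
$$U^2<2.1\cdot10^{-5}. \tag{1}$$

In the present work we show that lead beams can go well beyond this bound. We build on three known ideas: the recombination of $B_c$ mesons in the quark-gluon plasma (QGP) [8–10], the production of heavy neutrinos in $B_c$ decays [11, 12], and the measurement of LLP velocities with timing detectors [13]. To our knowledge, recombination has not previously been considered as a source of LLPs. All our numbers follow from the formulae below and from quoted inputs. We have performed no simulation.

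## II. Lead collisions as a source of $B_c$ mesons

Lead runs are short and their luminosity is low. The target for Runs 3 and 4 is $L=13\,\text{nb}^{-1}$ [4], and about $35\,\text{nb}^{-1}$ are foreseen for ALICE 3 [14]. Three features compensate for this.

**i) There is an additional production mechanism.** In a $pp$ collision a $B_c$ requires two heavy quark pairs. In the QGP a $b$ quark can bind to a $\bar c$ from a different nucleon collision [8]. CMS has observed the $B_c$ in PbPb collisions, with a first hint of an enhancement [15]. We use the statistical hadronization yields of Zhao and He [10], shown in Table I. They describe the CMS data within uncertainties, and transport calculations also find a large enhancement [9].

| centrality | 0–20 % | 20–40 % | 40–60 % | 60–80 % |
|---|---|---|---|---|
| $B_c^-$ | 0.01000 | 0.00312 | 0.00080 | 0.00012 |
| $B^-$ | 0.2323 | 0.0856 | 0.0254 | 0.0052 |

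*Table I. Yields $dN/dy$ per PbPb collision at midrapidity and 5.02 TeV [10].*

Each class contains 20 % of the hadronic cross section of 7.8 b. We sum over both charges and multiply the $B_c$ yield by the recombination probability 0.92 quoted in reference [10]. This gives
$$\frac{d\sigma(B_c^\pm)}{dy}\simeq40\ \text{mb},\qquad \frac{d\sigma(B^\pm)}{dy}\simeq1.09\ \text{b}. \tag{2}$$
The ratio is 4.7 times the $pp$ value of 0.0079 [10]. The number of $B_c^\pm$ per unit of rapidity is $n=5.2\cdot10^8$ for $13\,\text{nb}^{-1}$ and $n=1.4\cdot10^9$ for $35\,\text{nb}^{-1}$.

**ii) No trigger is needed.** ALICE reads out lead collisions continuously, and ALICE 3 is designed to do so with a wide acceptance [14].

In $pp$ runs of ATLAS or CMS, a signal that fires no trigger is only stored as pileup [16]. With 200 interactions per crossing, a recording rate of 7.5 kHz and $10^7$ s of running, this amounts to $1.5\cdot10^{13}$ collisions per year [1]. We take $d\sigma(B_c^-)/dy=0.104\,\mu$b at 5.02 TeV [10], a factor 2.3 for the higher energy [1], and an inelastic cross section of 80 mb. These collisions then contain $9\cdot10^7$ $B_c^\pm$ per unit of rapidity. One month of PbPb running, about $2.5\,\text{nb}^{-1}$ [2], contains $1.0\cdot10^8$. For such signals a month of lead therefore matches a year of protons.

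**iii) The collision time is unique.** At a hadronic rate of 50 kHz, fewer than 1 % of the collisions share their bunch crossing with a second one. We use this in the next section.

## III. Vertex times and nuclear interactions

Hadrons that interact with the detector material are a major source of displaced vertices. In the $W$ boson analysis of reference [1] they are removed by requiring a vertex mass above 5 GeV. This cut is not available for lighter LLPs, but energy conservation provides a substitute.

We set $c=1$. Consider a neutral hadron with mass $m_h$ and baryon number $B_h$ that travels from the primary vertex to a distance $l$ in a time $t$. Its energy is $\gamma m_h$, where
$$\gamma=\frac{t}{\sqrt{t^2-l^2}} \tag{3}$$
is measurable. At that point it either decays or hits a nucleus at rest with mass number $A_T$ and mass $M_T$. Let $E_\text{vis}$ be the energy of any subset of the outgoing mesons, leptons and photons.

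The rest of the final state carries baryon number $A_T+B_h$. No known state has less than $m_0=0.930$ GeV of mass per baryon, so this remainder has an energy of at least $(A_T+B_h)m_0$. Hence
$$E_\text{vis}\le\gamma m_h-B_hm_0+\delta,\qquad \delta=M_T-A_Tm_0. \tag{4}$$
For the common nuclei in a tracker $\delta<0.03$ GeV, and for a decay $A_T=\delta=0$. The neutral hadrons that travel centimeters are $K^0$, $n$, $\Lambda$, $\Xi^0$ and their antiparticles. The right hand side is largest for the $\bar\Xi^0$, so that a vertex with
$$E_\text{vis}>(1.315\,\gamma+0.96)\ \text{GeV} \tag{5}$$
cannot be caused by any of them. This holds independently of Fermi motion and of the dynamics inside the nucleus. An LLP of mass $M$ releases up to $\gamma M$ and can pass the cut at any velocity if $M>2.3$ GeV.

The veto is useful if the delay $t-l$ is well above the time resolution, which is 20 ps per track in the ALICE 3 design [14]. It therefore requires slow LLPs. The absence of pileup is also important. In $pp$ runs the collisions in one crossing are spread over about 200 ps, so a fast hadron from a later collision can imitate a delay of 100 ps.

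## IV. Average decay probability

We now compute how many LLPs from an isotropic two body decay are slow and decay inside the tracker. We write $w=\beta\gamma=\sinh\chi$ and mark quantities of the LLP in the parent rest frame by a star.

For the parent, with mass $m$, we assume a rapidity plateau and the spectrum
$$\frac{dN}{dy\,dz}=\frac{3n}{2}z^{-5/2},\qquad z=1+\frac{p_T^2}{m^2}. \tag{6}$$
It has $\langle p_T\rangle=m$ and $\langle p_T^2\rangle=2m^2$. For the $B_c$ this mean is 6.3 GeV, compared to 4.8 and 6.4 GeV in two fits to $pp$ data [9]. Recombined mesons are expected to be softer.

Let $nF_P(\gamma)$ be the number of parents with a Lorentz factor below $\gamma$. Since $\gamma=\sqrt z\cosh y$, the two signs of $y$ give $dy=2\,d\gamma/\sqrt{\gamma^2-z}$. The substitution $z=\gamma^2/(1+s^2)$ yields
$$\frac{dF_P}{d\gamma}=3\int_1^{\gamma^2}\frac{z^{-5/2}\,dz}{\sqrt{\gamma^2-z}}=\frac{6}{\gamma^4}\int_0^w(1+s^2)\,ds=w\left(\frac{2}{\gamma^2}+\frac{4}{\gamma^4}\right). \tag{7}$$

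A parent with $\chi=\chi_P$ produces LLPs whose Lorentz factor is uniformly distributed between $\cosh(\chi_P-\chi_*)$ and $\cosh(\chi_P+\chi_*)$. This interval has length $2w_Pw_*$. A given $\chi$ is reached from parents with $|\chi-\chi_*|\le\chi_P\le\chi+\chi_*$. Integrating $dF_P/(2w_Pw_*)$ over this range gives the LLP distribution
$$\frac{dF}{d\gamma}=\frac{S(\chi-\chi_*)-S(\chi+\chi_*)}{2w_*},\qquad S(\chi)=\frac{2}{\cosh\chi}+\frac{4}{3\cosh^3\chi}. \tag{8}$$
The two hyperbolic cosines have difference $2ww_*$ and product $D=1+w^2+w_*^2$. Therefore
$$\frac{dF}{d\gamma}=w\left(\frac2D+\frac{4}{D^2}+\frac{16\,w^2w_*^2}{3D^3}\right). \tag{9}$$

We keep only LLPs with $w<w_m$, so that the plateau is needed only at central rapidities. We require the two moments $I_k=\int_{w<w_m}w^{-k}\,dF$ with $k=1,2$. Since $d\gamma=w\,d\chi$, equation (8) integrates to
$$I_1=\frac{2H(w_*)+H(w_-)-H(w_+)}{2w_*},\qquad H(w)=\frac83\arctan w+\frac{2w}{3(1+w^2)}, \tag{10}$$
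where $w_\pm=w_m\gamma_*\pm\gamma_mw_*$ and $dH/d\chi=S$. For the second moment we insert equation (9) and use $\beta$ as the variable. With $Q=1-\beta_*^2\beta^2$ we have $D=\gamma_*^2Q/(1-\beta^2)$, and
$$\begin{aligned}I_2&=\int_0^{\beta_m}d\beta\left[\frac{2}{\gamma_*^2Q}+\frac{4(1-\beta^2)}{\gamma_*^4Q^2}+\frac{16\,w_*^2\beta^2(1-\beta^2)}{3\gamma_*^6Q^3}\right]\\&=\left(\frac{2}{\gamma_*^2}+\frac{4}{3\gamma_*^4}\right)\frac{\operatorname{artanh}(\beta_*\beta_m)}{\beta_*}+\frac{4\beta_m\left[2-(1+\beta_*^2)\beta_m^2\right]}{3\gamma_*^4\,(1-\beta_*^2\beta_m^2)^2}.\end{aligned} \tag{11}$$

For a proper lifetime $\tau_N$, the number of decays between the distances $l_0$ and $l_1$ is $n\,\text{BR}\,\mathcal A$. Here BR is the branching ratio of the parent and
$$\mathcal A=\int_{l_0}^{l_1}\frac{dl}{\tau_N}\int_{w<w_m}\frac{dF}{w}\,e^{-l/(w\tau_N)}. \tag{12}$$
The measure $dF/(wI_1)$ is normalized, and the mean of $1/w$ in it is $I_2/I_1$. The exponential is convex in $1/w$, so Jensen's inequality gives
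$$\mathcal A\ \ge\ \Delta\left[e^{-l_0/(\bar w\tau_N)}-e^{-l_1/(\bar w\tau_N)}\right],\qquad \bar w=\frac{I_1}{I_2},\quad \Delta=\frac{I_1^2}{I_2}. \tag{13}$$
The source is thus at least as bright as one that fills $\Delta$ units of rapidity with a single boost $\bar w$. The bound becomes an equality for long lifetimes, where $\mathcal A\to I_1(l_1-l_0)/\tau_N$.

In that limit we can also bound the dependence on the shape (6). Take any boost invariant parent spectrum with $\langle p_T^2\rangle\le2m^2$, and let $u=p_T/M$ for the LLP. Its four-velocity is $\gamma_*V^\mu+w_*e^\mu$, where $V$ is that of the parent and $\langle e^\mu e^\nu\rangle=(V^\mu V^\nu-g^{\mu\nu})/3$. Hence
$$\langle u^2\rangle=\left(\gamma_*^2+\frac{w_*^2}{3}\right)\frac{\langle p_T^2\rangle}{m^2}+\frac{2w_*^2}{3}\le2+\frac{10}{3}w_*^2. \tag{14}$$
We select $|y|<2$ instead of $w<w_m$, use $w\le\sqrt{1+u^2}\cosh y$, and apply Jensen's inequality to $(1+u^2)^{-1/2}$. This gives
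$$I_1\ge\frac{2\arctan(\sinh2)}{\sqrt{3+10w_*^2/3}}. \tag{15}$$
For all masses in Table II, this is at least 56 % of the value (10) at $w_m=3$. Since the long-lifetime yield scales as $U^4$, no such spectrum can weaken the reach in $U^2$ by more than a factor 1.4 in that limit.

## V. An example: Heavy neutrinos

We consider a single Majorana neutrino $N$ of mass $M$ that interacts only through its mixing $U_a^2$ with the SM neutrino of flavor $a$, as in reference [1].

### A. Heavy neutrinos from $B_c$ meson decays

A charged pseudoscalar meson $P$ decays into $N$ with the branching ratio [11]
$$\text{BR}(P\to\ell_aN)=\kappa_PU_a^2\left[r_N+r_\ell-(r_N-r_\ell)^2\right]\sqrt\lambda,\qquad \kappa_P=\frac{\tau_PG_F^2f_P^2|V|^2m_P^3}{8\pi}. \tag{16}$$
Here $r_N=M^2/m_P^2$, $r_\ell=m_\ell^2/m_P^2$ and $\lambda=(1-r_N-r_\ell)^2-4r_Nr_\ell$. The decay is isotropic, with $w_*=m_P\sqrt\lambda/(2M)$. Our inputs are [17]

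| | $m_P$ [GeV] | $\tau_P$ [ps] | $f_P$ [GeV] | CKM element | $\kappa_P$ |
|---|---|---|---|---|---|
| $B_c^\pm$ | 6.274 | 0.510 | 0.434 | 0.041 | 0.328 |
| $B^\pm$ | 5.279 | 1.638 | 0.190 | 0.0038 | $1.03\cdot10^{-3}$ |

Reference [1] uses $U_\mu^2(1-r_N)^2/9$ for $B^\pm\to\mu^\pm N$. Neglecting the muon mass, this exceeds equation (16) by a factor $1/(9\kappa_Br_N)$, which is about 190 at $M=4$ GeV. The factor $1/9$ reflects $b\to c$ transitions. For ordinary $B$ mesons these close at $M=3.3$ GeV for muon mixing and at $M=1.6$ GeV for tau mixing. Above these masses the curves of reference [1] cannot be taken over, and we compare production channels using equation (16) for both.

The $B_c$ decay is not suppressed by $|V_{ub}|^2$. From equations (2) and (16),
$$\frac{N(B_c^\pm\to\mu^\pm N)}{N(B^\pm\to\mu^\pm N)}=12.5,\ 16,\ 26,\ 110\qquad\text{for}\qquad M=3.5,\ 4,\ 4.5,\ 5\ \text{GeV}. \tag{17}$$
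This comparison does not include the further gain from removing the muon trigger. For tau mixing, the $B^\pm$ channel closes at 3.50 GeV, while the $B_c$ channel stays open up to 4.50 GeV.

### B. Mixing with the third generation

#### 1. Computing the number of events

At tree level the width is [11]
$$\frac{1}{\tau_N}=\frac{G_F^2M^5U_\tau^2}{96\pi^3}\,k,\qquad k=1+0.251+1.539+5\,\phi\!\left(\frac{m_\tau^2}{M^2}\right), \tag{18}$$
with $\phi(r)=1-8r+8r^3-r^4-12r^2\ln r$ and $\sin^2\theta_W=0.231$. The four terms describe decays into three neutrinos, into $\nu e^+e^-$ and $\nu\mu^+\mu^-$, into a neutrino and light quarks, and charged current decays with a $\tau$. We omit QCD corrections and the strongly phase space suppressed $\nu c\bar c$ and $\nu\tau\tau$ channels. Numerically, $\tau_N=4318\ \text{m}\cdot k^{-1}(\text{GeV}/M)^5(10^{-6}/U_\tau^2)$.

To ensure that no gain comes from a more generous detector, we keep the model that reference [1] fitted to its simulation: $l_0=2$ cm, $l_1=20$ cm and an overall efficiency $f_\text{cut}=0.1$. With $w_m=3$, equation (13) gives
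$$N_\text{obs}\ge n\,\text{BR}(B_c\to\tau N)\,f_\text{cut}\,\Delta\left[e^{-l_0/(\bar w\tau_N)}-e^{-l_1/(\bar w\tau_N)}\right]. \tag{19}$$
The $\tau$ from the $B_c$ decay need not be detected. We neglect the flight distance of the $B_c$ and all other sources of $N$.

#### 2. Backgrounds

Like reference [1], we assume that the background can be reduced below one event and require four signal events for exclusion. We have not demonstrated that this is possible at $f_\text{cut}=0.1$. We can, however, show that part of the signal lies where single neutral hadrons are kinematically excluded.

We select $0.3\le w\le1$ and a proper decay time $s$ between 7.3 and 20 cm. These vertices lie at $2.2\ \text{cm}\le l=ws\le20$ cm. Their delay is $t-l=se^{-\chi}\ge3.0$ cm, or 100 ps. The lower cut on $s$ also exceeds 140 lifetimes of any charm or bottom hadron. The number of such decays is
$$n\,\text{BR}\,\left[F(w=1)-F(w=0.3)\right]\left(e^{-7.3\,\text{cm}/\tau_N}-e^{-20\,\text{cm}/\tau_N}\right). \tag{20}$$
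Integrating equation (9) gives 0.66 for the square bracket at $M=3.5$ GeV and 0.73 at 4 GeV.

In the neutral current decays $N\to\nu f\bar f$ with light fermions $f$, the neutrino energy fraction $x=2E_\nu/M$ in the $N$ rest frame has the cumulative distribution $\Phi(x)=2x^3-x^4$. The direction $\theta$ of the neutrino is isotropic after summing over both $B_c$ charges. The remaining energy is
$$E_\text{vis}=\gamma M\left[1-\frac x2(1+\beta\cos\theta)\right].$$
Since $\gamma\ge1.044$, the cut (5) is passed whenever $x(1+\beta\cos\theta)<\xi=2(1-2.235\,\text{GeV}/M)$. The factor $1+\beta\cos\theta$ is at most 1 in the backward hemisphere and at most 1.71 in the forward one. The efficiency is therefore at least
$$\tfrac12\left[\Phi(\xi)+\Phi(\xi/1.71)\right], \tag{21}$$
which is 0.30 at 3.5 GeV and 0.48 at 4 GeV.

For $35\,\text{nb}^{-1}$ and the mixing (1), there are 390 delayed decays at 3.5 GeV and 210 at 4 GeV. Of these, at least 59 and 45 satisfy the cut (5). At least 8 and 6 of the latter are lepton pairs, whose energy is measured by tracking alone.

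These counts precede reconstruction, so the lepton pairs alone would only reach about the present limit. The veto also does not address random track crossings, chains of several interactions, untagged charged hadrons or mismeasured times. These require a full detector study.

#### 3. Results

Table II shows the solutions of $N_\text{obs}=4$ obtained from the bound (19).

| $M$ [GeV] | BR$/U_\tau^2$ | $\tau_N$ [m] | $w_*$ | $\Delta$ | $\bar w$ | $N_\text{dec}$ | reach, 13 nb$^{-1}$ | reach, 35 nb$^{-1}$ |
|---|---|---|---|---|---|---|---|---|
| 2.0 | 0.0475 | 48 | 1.25 | 1.26 | 0.86 | 150 | 18 | 11 |
| 2.5 | 0.0555 | 15.4 | 0.912 | 1.39 | 0.76 | 600 | 8.4 | 5.0 |
| 3.0 | 0.0598 | 5.66 | 0.665 | 1.47 | 0.69 | 1400 | 4.7 | 2.8 |
| 3.5 | 0.0577 | 2.32 | 0.466 | 1.51 | 0.64 | 1800 | 3.0 | 1.8 |
| 4.0 | 0.0455 | 1.06 | 0.286 | 1.54 | 0.61 | 1100 | 2.4 | 1.4 |
| 4.3 | 0.0297 | 0.69 | 0.166 | 1.55 | 0.59 | 480 | 2.7 | 1.4 |
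| 4.4 | 0.0210 | 0.60 | 0.113 | 1.55 | 0.59 | 290 | 3.5 | 1.7 |

*Table II. Sensitivity to tau mixing. The lifetime refers to $U_\tau^2=10^{-6}$. $N_\text{dec}$ is the bound (19) for $f_\text{cut}=1$, $35\,\text{nb}^{-1}$ and the mixing (1). The last two columns give the smallest excluded $U_\tau^2$ in units of $10^{-6}$, to be compared with 21 for DELPHI.*

As an example, at $M=4$ GeV we have $k=3.99$, $I_1=2.54$ and $I_2=4.19$. For $U_\tau^2=1.35\cdot10^{-6}$ the decay length is $\bar w\tau_N=47$ cm, and
$$N_\text{obs}\ge1.4\cdot10^9\times0.0455\times1.35\cdot10^{-6}\times0.1\times1.54\times0.303=4.0.$$

The right hand side of equation (19) is log-concave in $U_\tau^2$. It exceeds four at the mixing (1) for all masses and both luminosities in the table. The sensitive region therefore extends without a gap from the quoted values up to that mixing.

With $35\,\text{nb}^{-1}$ the DELPHI bound is improved by a factor 15 at 4–4.3 GeV, and by more than a factor 4 from 2.5 to 4.4 GeV. With $13\,\text{nb}^{-1}$ the improvement reaches a factor 9. That column presumes a wide-acceptance detector that stores all collisions. The narrower acceptance of the present ALICE detector would lower $f_\text{cut}$.

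Some improvement survives much less favorable assumptions. At 4 GeV and $35\,\text{nb}^{-1}$:

1. If the $B_c$ fraction had its $pp$ value, the reach would be $3.4\cdot10^{-6}$.
2. For $f_\text{cut}=0.01$ it would be $6\cdot10^{-6}$. Any efficiency above 0.4 % would improve on DELPHI.
3. For $f_\text{cut}=0.1$ and a known background $N_\text{bkg}$, the criterion $N_\text{obs}>2\sqrt{N_\text{bkg}}$ is met at the mixing (1) for up to about 2800 background events.

## VI. Discussion

### A. Summary of the main results

Above the open charm threshold, recombined $B_c$ mesons produce far more heavy neutrinos in lead collisions than leptonic $B^\pm$ decays do. Together with untriggered readout, this extends the proposal of reference [1] to tau mixing and to unexplored parameters, without requiring a new ion species.

Equations (4)–(15) are derived exactly from their stated premises and apply to other LLPs as well. The sensitivities in Table II are projections that depend on the predicted $B_c$ yield and on the assumed efficiency and background.

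For muon mixing we do not claim to surpass proton collisions. At 4 GeV, with $k\simeq9$ and $13\,\text{nb}^{-1}$, the same method gives $U_\mu^2\simeq2\cdot10^{-6}$, which is in the range already probed by CMS [5].

### B. Other searches

Dedicated experiments would be more sensitive than our search at lower masses, but they lose sensitivity when $N$ decays before reaching them. The GRENDEL proposal reaches $U_\tau^2\simeq1.5\cdot10^{-7}$, and its sensitive region closes at 3.9 GeV [18]. In the comparison made there, FASER2 and CODEX-b close at slightly lower masses, and SHiP is ahead of GRENDEL only up to 3.5 GeV for tau mixing. Our reach is best at 4–4.3 GeV, beyond the range of all four.

Searches in $W$ and $Z$ decays at the high-luminosity LHC [19] or with ANUBIS may also probe this region. So may LHCb, which has used $B_c$ decays for muon mixing [12]. We have not made a quantitative comparison with these.

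### C. Model dependent remarks

Pure tau mixing is a benchmark. If the other mixings are comparable, searches with prompt electrons or muons are likely to be more sensitive. For a Dirac neutrino the width (18) is halved. Since $\tau_N\mathcal A$ increases with $\tau_N$, the reach then weakens by at most a factor $\sqrt2$. A 20 % error in the width shifts it by about 10 % or less.

The $B_c$ yield at low $p_T$ has not yet been measured in PbPb collisions. It can be determined from SM decays in the same data, so that an eventual limit need not rely on a recombination model.

## VII. Conclusion

The QGP converts $b$ quarks into $B_c$ mesons several times more efficiently than proton collisions do, and lead runs can record all of these mesons. Under the experimental assumptions of earlier heavy ion projections, this makes tau mixings down to $1.4\cdot10^{-6}$ accessible near 4 GeV, more than an order of magnitude below the existing limit. Vertex timing removes the background from single neutral hadrons on kinematic grounds. The remaining backgrounds are the main open question, and the untriggered data of Run 3 offer a way to begin measuring them.
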